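\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\bf \Large Avalanches and damage in nanoscopic magnetic arrays\\ of arbitrary geometry}\\[5mm]
{\em Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Arrays of monodomain elements with quenched random switching fields are studied under the Pardavi-Horvath dynamics, with no cutoff of the magnetostatic interaction. We give an explicit condition under which every avalanche is a single flip, for all times. It holds for square and triangular arrays of Ni with switching fields above 520~Oe, driven with an amplitude of at least 1200~Oe. Under this condition we prove that the damage after any given number of cycles has a stretched-exponential tail, uniformly in the size of the array. The proof applies to every planar lattice and every ratio of interaction to disorder. It follows that the box-counting dimension of a magnetic pattern of positive density is two.
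\end{abstract}

\section{Introduction}
An array of magnetic pillars \cite{abra} can hold data only if a local error stays local. This would fail in a state of self-organized criticality (SOC) \cite{bak}, where a small perturbation produces a response on every scale up to the size of the sample. Prompted by reports of SOC in arrays of wires, Kaczanowski, Malarz and Ku{\l}akowski \cite{kmk} simulated a square array of nickel. They found a limited damage on $100\times100$ elements and no fractal pattern. They left open the frustrated triangular lattice.

The later work on these arrays known to us is also numerical. The damage grows as the distribution of switching fields narrows, and it sometimes reaches the size of the sample \cite{gk}. The response of a triangular array can have a longer period than the drive \cite{dmn}. Among related models, simulations show SOC in the Sherrington--Kirkpatrick glass \cite{paz} but not in short-range glasses \cite{and}. Exact hysteresis loops are known for the antiferromagnetic random-field chain, where Kurbah and Shukla \cite{ks} point out that a flip hinders further flips in the same direction. Rigorous limit theorems exist for the related processes of sequential adsorption \cite{pen,byy}.

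Hindrance alone does not exclude criticality. A flip can turn other elements back. Even if it does not, it changes the order of later flips, and so the final state. A direct estimate of the number of elements affected by one flip gives about four for nickel, so a weak-coupling expansion is of no use. Moreover, the same switching fields act in every cycle, and after one cycle the state is correlated with all of them.

Here we bound the avalanches and the damage by proofs valid for arrays of any size, the triangular ones included, and then deduce the fractal dimension. We borrow the fractional moments of Aizenman and Molchanov \cite{am}, the bounding processes for repulsive systems \cite{hn}, and the branch-by-branch growth of a forest from Wilson's algorithm \cite{wil}. The correlation between cycles is handled by counting the states which a few controlled elements can produce.

\section{The array and the Pardavi-Horvath dynamics}
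An array is a finite set of elements with distances $r_{ij}$, moments $s_i=\pm1$ and couplings $J_{ij}=J_{ji}$, $J_{ii}=0$. We assume that, for some constant $c_0$ and all $i,R$,
\begin{equation}\label{geo}
\#\{j:r_{ij}\le R\}\le c_0(1+R)^2,\qquad 0\le J_{ij}\le c_0(1+r_{ij})^{-3}.
\end{equation}
Put $\phi_i(s)=\sum_jJ_{ij}s_j$ and $S=\max_i\sum_jJ_{ij}$. The switching fields $h_i>0$ are constant in time and independent, with probability densities at most $\rho$. The product $\rho S$ may be arbitrarily large.

Our examples are made of the Ni cylinders of Refs.~\cite{abra,kmk}, with diameter 57~nm, length 115~nm and $M_s=370$~emu/cm$^3$. We represent a cylinder by two poles at its ends. With 100~nm as the unit of length, this gives $J_{ij}=J(r_{ij})$, where
\begin{equation}\label{J}
J(r)=164.2\left(\frac1r-\frac1{\sqrt{r^2+\lambda^2}}\right)\mbox{Oe},\qquad \lambda=1.15 .
\end{equation}
A \emph{nickel array} is any finite part of the square or triangular lattice with one cylinder per unit area, or a torus of that lattice with shortest distances.

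At an applied field $H$, the Pardavi-Horvath (PH) algorithm \cite{pho} repeats the following steps until no element is unstable.
\begin{enumerate}
\item Compute the total fields $H-\phi_i(s)$.
\item Call $i$ unstable if $-s_i(H-\phi_i)-h_i\ge0$.
\item Flip the unstable element for which this excess is largest.
\end{enumerate}
In the \emph{periodic drive}, an initial state is relaxed at $H=H_m$, and the field is then varied slowly between $\pm H_m$. An \emph{avalanche} consists of the flips made at one value of the slowly varying field. We call the numbers $h_i+\phi_i(s)$, for all states $s$, the \emph{candidate fields} of $i$. With probability one, different elements have different candidate fields, and these avoid any prescribed finite set. We assume this throughout.

In a \emph{forward sweep} ending at $T$, the field $t$ rises from $-S-1$ to $T$, a down element turns up as soon as $t\ge h_i+\phi_i$, and no other flips are made. The mirror image of this process is also called a forward sweep, and we always argue for the rising one. A flip cannot lower any $\phi_i$. Hence the elements flip one at a time, each with $t=h_i+\phi_i$. The next to flip has the least $h_i+\phi_i$, as in the PH rule. Therefore a PH evolution in a rising or constant field makes the flips of a forward sweep, provided that no element turns down in it.

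\section{Results}

\subsection{The avalanches}
Let $\kappa\ge0$ have the following property. In every forward sweep, for every $i$ and $t_1\le t_2$, the set $F$ of elements other than $i$ which flip in $[t_1,t_2]$ satisfies
\begin{equation}\label{kappa}
\sum_{l\in F}J_{il}\le\kappa+\frac{t_2-t_1}2 .
\end{equation}
Thus a total field never falls by more than $2\kappa$ below an earlier value.

\begin{theorem}\label{t1}
Let all $h_i\ge h_-$. Suppose that
\[
\mbox{\rm(a) } h_->S,\qquad\mbox{or}\qquad \mbox{\rm(b) } h_->\kappa\ \mbox{ and }\ H_m>2\kappa+S-h_- .
\]
Then, for any initial state, every relaxation at $\pm H_m$ and every half-cycle of the periodic drive is a forward sweep. In particular, every avalanche is a single flip. In case {\rm(a)} this holds for any field history. All nickel arrays satisfy {\rm(b)} with $h_-=520$~Oe and $H_m\ge1200$~Oe.
\end{theorem}

The uniform law with the measured mean 710~Oe and deviation 105~Oe has $h_i>528$~Oe, so it is covered. So is the amplitude 1300~Oe, near which the largest damage was seen in Ref.~\cite{kmk}.

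\begin{proof}
In both cases $H_m-S>-h_-$, so no element can turn down at $H=H_m$. This settles the relaxations. In case (a) an element can turn up only at $H>0$ and down only at $H<0$, which gives the remaining claims.

In case (b), raise the field from a state stable at $-H_m$. The evolution is a forward sweep until some up element $i$ becomes unstable. If $i$ turned up in this sweep, its total field was $h_i$ then, and it remains at least $h_i-2\kappa>-h_i$. Otherwise its total field was above $-h_i$ at the start. Nothing flips before $H=h_--S$, and by then this field has grown by $H_m+h_--S>2\kappa$. Again it stays above $-h_i$. So no such $i$ exists.

It remains to bound $\kappa$ for the nickel arrays. Let $l\in F$ flip at the field $\tau_l$. Since it did not flip earlier,
\begin{equation}\label{delay}
\tau_l-t\ge2\sum_{k\in F:\ t\le\tau_k<\tau_l}J_{kl}\qquad(t_1\le t\le\tau_l).
\end{equation}
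Represent each $l$ by a shortest lattice vector $v_l$ from $i$. As $J$ decreases, $J_{kl}\ge J(|v_k-v_l|)$ for $k\ne l$. Let $G$ consist of the 8 (square) or 6 (triangular) shortest nonzero lattice vectors.

Let $k_1$ be the last element of $F$ with vector in $G$. If there is none, let it be an element of $F$ nearest to $i$. Let $k_{m+1}$ be nearest to $i$ among the elements of $F$ which flip after $k_m$. This chain ends at the last element of $F$. Apply (\ref{delay}) on $[t_1,\tau_{k_1}]$, $[\tau_{k_1},\tau_{k_2}],\dots$ and add:
\[
\frac{t_2-t_1}2\ge\sum_lJ_{l,k(l)},
\]
where $k(l)$ is the first member of the chain strictly after $l$.

For $l$ outside the chain, the term is at least $J(|v_l-v_{k_1}|)$ if $v_l\in G$. If $v_l\notin G$, it is at least $J(2|v_l|)$, because $|v_{k(l)}|\le|v_l|$. The term of $k_m$ is at least $J(2|v_{k_{m+1}}|)$, and we assign it to $k_{m+1}$. Subtracting these terms from $\sum_FJ_{il}$ gives (\ref{kappa}) with
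\[
\kappa=\kappa_0+\sum_{v\notin G,\ v\ne0}\big(J(|v|)-J(2|v|)\big),\qquad
\kappa_0=\max_{u\in G}\sum_{v\in G}\big(J(|v|)-J(|v-u|)\big)_+ ,
\]
where $J(0)$ is read as zero.

Put $S_b=\sum_{v\ne0}J(b|v|)$. Poisson summation gives
\[
S_b=164.2\Big(\frac1\lambda-\frac{m_0}b+\frac{2\pi}{b^2}\Big[\lambda-\sum_{g\ne0}\frac{e^{-\lambda|g|}}{|g|}\Big]\Big)\mbox{ Oe}.
\]
Here $g$ runs over the reciprocal of the lattice dilated by $b$. The Madelung constant $m_0$ is $3.900265$ for the square lattice and $3.921034$ for the triangular one \cite{bm}. For $b=1$ we drop the sum over $g$. For $b=2$ it is below $0.041$ on both lattices.

On the square lattice, $J=56.455$, $26.024$, $10.927$, $8.130$, $4.275$~Oe at $r^2=1,2,4,5,8$. On the triangular lattice, $J=48.479$, $13.171$, $9.038$~Oe for the first three shells. We obtain, in Oe:
\begin{center}
\begin{tabular}{lccccc}
 & $\kappa_0\le$ & $S_1\le$ & $S_2\ge$ & $\sum_G(J(|v|)-J(2|v|))\ge$ & $\kappa\le$\\ \hline
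square & 198.7 & 688.9 & 108.6 & 269.1 & 509.9\\
triangular & 158.6 & 685.5 & 106.9 & 236.6 & 500.6
\end{tabular}
\end{center}
Since $S\le S_1$ and $2\cdot510+689-520<1200$, condition (b) holds.
\end{proof}

\subsection{The damage spreading}
Two copies of an array start from one state, chosen independently of the switching fields. They undergo the same $n$ forward sweeps, with prescribed directions and with end fields in $[-H_m,H_m]$. One element $o$ is perturbed. Its moment may be reset in either copy before any sweep. Its switching field may also differ in the two copies, independently of the other switching fields. The damage $D$ is the set on which the final states differ, so $|D|$ is their Hamming distance.

\begin{theorem}\label{t2}
There are constants $C,\beta>0$, depending only on $n,c_0,\rho$ and $H_m$, such that for every array obeying {\rm(\ref{geo})} and all $m,R\ge1$,
\[
\Pr(|D|\ge m)\le C\exp(-m^\beta),\qquad
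\Pr(r_{oy}\ge R\mbox{ for some }y\in D)\le CR^{-\beta}.
\]
If the copies agree outside $o$ at the start of the last sweep, then also $\Pr(y\in D)\le C_\varepsilon(1+r_{oy})^{-3+\varepsilon}$ for every $\varepsilon>0$, with $C_\varepsilon$ independent of the size of the array.
\end{theorem}

Under the conditions of Theorem~\ref{t1}, this applies to the PH dynamics, with a moment reversed at the start or at any turning point. Every moment of $|D|$ then stays bounded as the array grows.

The proof takes three lemmas. We fix $\gamma\in(2/3,1)$ and $\eta=(3\gamma-2)/2$. Since $3\gamma-\eta>2$, there is a number $X$ depending only on $c_0$ and $\gamma$ such that
\[
\sum_j(2J_{ij})^\gamma(1+r_{ij})^\eta\le X\qquad\mbox{for all }i.
\]

\paragraph{Pairs of evolutions.}
Consider a window $(u,T]$ of a forward sweep and a set $A$ of \emph{sources}. We use two kinds of pairs.

(i) \emph{The two copies.} Here $A$ contains $o$ and all elements on which the copies differ at the field $u$.

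(ii) \emph{The envelope of a state $\sigma$.} Some elements outside $A$ may be \emph{blocked}, which means that their switching fields are replaced by $\infty$. We require that $h_l+\phi_l(\sigma)>u$ for all down elements $l\notin A$. Start with $s^-=\sigma$, and with $s^+$ equal to $\sigma$ with all of $A$ turned up. The sources do not move. Any other $l$ turns up in $s^+$ when $t=h_l+\phi_l(s^-)$, and in $s^-$ when $t=h_l+\phi_l(s^+)$.

Let $s$ evolve from $\sigma$ by the forward rule, except that the sources are turned up at will. Then
\begin{equation}\label{sand}
s^-\le s\le s^+
\end{equation}
throughout the window. Indeed, while (\ref{sand}) holds we have $\phi_l(s^-)\le\phi_l(s)\le\phi_l(s^+)$. So $l$ flips in $s^+$ no later than in $s$, and in $s$ no later than in $s^-$.

For either kind of pair, let $a_l\le b_l$ be the two fields at which $l\notin A$ turns up. We use the value $\infty$ for a flip which does not occur in the window. Call $l$ \emph{open at $t$} if $a_l<t\le b_l$. Outside $A$, the final states differ exactly on the elements open at $T$.

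\begin{lemma}\label{l1}
{\rm(a)} If $l$ is open at $t\le T$, then $t-a_l\le2\sum_{k\in N(l,t)}J_{lk}$, where
\[
N(l,t)=A\cup\{k:\ k\mbox{ is open at }a_l\}\cup\{k:\ a_l<a_k<t\}.
\]
{\rm(b)} Fix the starting states and the switching fields outside a set $V$ disjoint from $A$. For every function $\Phi\ge0$ on $\mathbb R^V$, the average of $\Phi(a_V)$ over $h_V$ is at most $\rho^{|V|}\int\Phi$. Here $\Phi(a_V)$ is read as zero if some $a_l$, $l\in V$, is infinite, or if the starting requirement fails.
\end{lemma}

\begin{proof}
(a) Let $s$ be the state, just before $a_l$, of the evolution whose field causes the earlier flip of $l$. Let $s'$ be the state of the other evolution just before $t$. Then $h_l=a_l-\phi_l(s)$ and $t-\phi_l(s')\le h_l$. Hence $t-a_l$ is at most the sum of $2J_{lk}$ over the elements $k$ which are down in $s$ and up in $s'$. If such a $k\ne l$ is not a source, then $a_k<t$ and $b_k\ge a_l$, so $k\in N(l,t)$.

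(b) The number $h_l$ equals $a_l$ minus the smaller of the two values of $\phi_l$ just before $a_l$, and $l$ does not move earlier. Given $a_V$, we can therefore reconstruct both evolutions flip by flip, reading off $h_l$ when $a_l$ is reached. So the map $h_V\mapsto a_V$ is one-to-one. The difference $a_V-h_V$ takes finitely many values, so the map preserves Lebesgue measure.
\end{proof}

\paragraph{Tracing the damage back.}
We join the elements open at $T$ to $A$ by a forest, using auxiliary random choices. At first only the sources are marked. Go through the elements in a fixed order. At each unmarked $y$ which is open at $T$, set $(j,t)=(y,T)$ and build a \emph{branch} as follows.
\begin{enumerate}
\item Choose $k\in N(j,t)$ with probability proportional to $J_{jk}$, and draw the bond $jk$.
\item If $k$ is marked, write down $j$ and stop. The branch is \emph{attached at} $k$.
\item Otherwise write down the one of $j,k$ with the larger $a$, and take this $a$ as the new $t$. The other element is the new $j$. Return to step 1.
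\end{enumerate}
The elements written down are the vertices of the branch, and they are marked when it is finished.

By the definition of $N$, the current $j$ is always open at the current $t$. The vertices $v_1,\dots,v_m$ have fields $t_q=a_{v_q}$ with $T=t_0>t_1>\dots>t_m>u$, so they are distinct. By Lemma~\ref{l1}(a), the $q$th bond $e_q$ is chosen with probability at most $2J_{e_q}/(t_{q-1}-a_j)$, and $a_j\le t_q$. Since $\min(1,x)\le x^\gamma$, a given branch has probability at most
\[
W=\prod_{q=1}^m\Big(\frac{2J_{e_q}}{t_{q-1}-t_q}\Big)^\gamma ,
\]
given the switching fields and the earlier branches. We put $W=0$ if the $t_q$ are not ordered as above.

A \emph{forest rooted in $A$} is a set $f$ of possible branches with disjoint vertices outside $A$. Each is attached at a source or at a vertex of another branch, and all are connected to $A$. The empty forest is allowed. Let $V_f$ be the set of its vertices and $|f|=|V_f|$. Let $W_f$ be the product of the weights of its branches. It depends only on $a_{V_f}$, and it bounds the probability that all these branches are drawn. Put
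\[
w_f=\int W_f\,da_{V_f},\qquad Y_f=2^{|f|}\prod_{\mbox{\scriptsize bonds }e}(1+r_e)^\eta .
\]

\begin{lemma}\label{l2}
For every $K>0$ there is $\delta(K)>0$, depending only on $K,X,\gamma$, such that for $T-u\le\delta(K)$ and every $A$,
\[
\sum_{f\ {\rm rooted\ in}\ A}K^{|f|}\,Y_f\,w_f\le e^{|A|}.
\]
\end{lemma}

\begin{proof}
Read a branch backwards from its point of attachment. Each step adds one vertex by one bond. After the first step, the current element either stays or moves to the new vertex. So there are at most $2^m$ shapes with $m$ vertices. For each shape, the sum of $\prod_e(2J_e)^\gamma(1+r_e)^\eta$ over the positions of the vertices is at most $X^m$. With $\delta=T-u$, Dirichlet's integral gives
\begin{equation}\label{dir}
I_m=\int\prod_{q=1}^m(t_{q-1}-t_q)^{-\gamma}\,dt=\frac{\big(\Gamma(1-\gamma)\,\delta^{1-\gamma}\big)^m}{\Gamma(1+m(1-\gamma))}.
\end{equation}
Choose $\delta$ so small that $\sum_{m\ge1}(4eKX)^mI_m\le1$.

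Let $Z_p$ be the largest value of the sum in the lemma for one root and at most $p$ generations of branches. Then $Z_0=1$. Dropping the disjointness of branches gives
\[
Z_{p+1}\le\exp\sum_{m\ge1}(4KXZ_p)^mI_m .
\]
Hence $Z_p\le e$ for all $p$. Now take the product over the roots.
\end{proof}

\paragraph{Counting the reachable states.}
Lemma~\ref{l1}(b) needs fixed starting states, whereas the states at the start of a later sweep depend on $h_V$. We shall sum over all the states which can occur.

In a sweep \emph{controlled on $B$}, the moments in $B$ are set at will before the sweep. They are then turned up at will, at fields which are not candidate fields of the other elements. The other elements obey the forward rule. Fix an initial state and a sequence of at most $n$ sweeps. Let $R(B)$ be the set of final states which can be reached with control on $B$. It does not depend on $h_B$.

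\begin{lemma}\label{l3}
$\E|R(B)|^2\le C_1^{|B|}$, where $C_1\ge1$ depends only on $n,c_0,\rho,H_m$.
\end{lemma}

\begin{proof}
Suppose that for every $B$ we have a finite set $\mathcal R(B)$ of \emph{records}, each of which names a state, with these properties:
\begin{quote}
$\mathcal R(B)$ does not depend on $h_B$, it almost surely increases with $B$, and $\E|\mathcal R(B)|\le C^{|B|}$.
\end{quote}
Extend each record in all possible ways by the result of one more sweep controlled on $B$. We claim that the three properties persist, with a new $C$. The first is clear. The second holds because a control can imitate the forward rule.

For the third, cut the sweep into $p_0$ windows of length at most $\delta(\rho C)$. For $A\subset B$, let $\mathcal R_p(A,B)$ be the set of pairs $(\omega,\sigma)$ of the following kind. The record $\omega$ lies in $\mathcal R(B)$. The state $\sigma$ can be reached from its state in the first $p$ windows, with $A$ controlled and $B\setminus A$ blocked. This set does not depend on $h_B$. We show by induction on $p$ that, for all $A\subset B$,
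\begin{equation}\label{ind}
\E|\mathcal R_p(A,B)|\le C^{|B|}\,2^{|A|}\,(2e)^{p|A|}.
\end{equation}
For $p=0$ the factor $2^{|A|}$ counts the settings of $A$.

Given $(\omega,\sigma)\in\mathcal R_p(A,B)$, run the envelope of $\sigma$ over the next window, with sources $A$ and with $B\setminus A$ blocked. Let $O$ be the set open at its end. By (\ref{sand}), the pair has at most $2^{|A|+|O|}$ continuations. The random forest covers $O$, so
\[
2^{|O|}\le\sum_f2^{|f|}W_f(\sigma),
\]
where $f$ runs over the forests rooted in $A$ with no vertex in $B$.

If $W_f(\sigma)\ne0$, all elements of $V_f$ are down in $\sigma$. They have not moved in this sweep, so blocking them would have changed nothing so far. Also $\omega\in\mathcal R(B\cup V_f)$. Hence $(\omega,\sigma)$ belongs to $\mathcal R_p(A,B\cup V_f)$, a set which does not depend on $h_{V_f}$. We extend the sum over pairs to that set and average over $h_{V_f}$ first. Lemma~\ref{l1}(b) gives
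\[
\E|\mathcal R_{p+1}(A,B)|\le2^{|A|}\sum_f(2\rho)^{|f|}\,w_f\;\E|\mathcal R_p(A,B\cup V_f)| .
\]
Insert (\ref{ind}) and use Lemma~\ref{l2} with $K=\rho C$. This proves (\ref{ind}) for $p+1$. Each vertex of $f$ costs the same factor $C$ in every window, so the windows need not shrink with $p$. Taking $A=B$ and $p=p_0$ proves the claim, with the constant $2C(2e)^{p_0}$.

Now start with a single record and apply the claim to each sweep. Then let every record name the initial state again, and go through the sweeps a second time. The final number of records is at least $|R(B)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Condition on the initial state and on the switching fields of $o$. Take any one of the sweeps and a nonempty set $V$ without $o$. Before the resets of $o$, both starting states of this sweep lie in the set $R(V\cup\{o\})$ of the preceding sweeps. The starting pair thus belongs to a family of at most $4|R(V\cup\{o\})|^2$ pairs, which does not depend on $h_V$. Apply Lemma~\ref{l1}(b) to each of them, over the whole sweep. By Lemma~\ref{l3}, the actual copies satisfy
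\begin{equation}\label{dens}
\E\,\Phi(a_V)\le K^{|V|}\int\Phi,\qquad K=4\rho C_1^2 .
\end{equation}

Cut all $n$ sweeps into windows of length at most $\delta(K)$, numbered $p=1,\dots,p_*$. The number $p_*$ depends only on the parameters in the theorem. Let $A_p$ consist of $o$ and of the damage after window $p$, with $A_0=\{o\}$. In window $p$, draw the random forest with sources $A_{p-1}$. For $x\in A_{p-1}$, let $f_x$ be the part of it rooted at $x$, and put $Y_x=Y_{f_x}$. For other $x$ put $Y_x=0$. By (\ref{dens}) and Lemma~\ref{l2},
\[
\E Y_x\le\sum_{f\ {\rm rooted\ at}\ x}Y_f\,K^{|f|}w_f\le e .
\]
By (\ref{geo}), the sum $Q_p=\sum_xY_x(1+r_{ox})^{-3}$ therefore has a bounded mean.

Define
\[
\beta_0=1,\qquad \theta_p=\frac{\beta_{p-1}}{\beta_{p-1}+\eta+3},\qquad
\beta_p=\theta_p\eta=(1-\theta_p)\beta_{p-1}-3\theta_p ,
\]
and $M_p=\sum_{y\in A_p}(1+r_{oy})^{\beta_p}$. Every $y\in A_p$ is a source $x$ or a vertex of some $f_x$. In both cases $1+r_{oy}\le(1+r_{ox})\prod_{e\in f_x}(1+r_e)$. Also $|f_x|+1\le c\,2^{\theta_p|f_x|}$, where $c$ denotes constants independent of the array. The inequality $x^{1-\theta}y^\theta\le x+y$ now gives
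\[
M_p\le c\sum_{x\in A_{p-1}}(1+r_{ox})^{\beta_p}\,Y_x^{\theta_p}\le c\,(M_{p-1}+Q_p).
\]
Hence every $\E M_p$ is bounded. Markov's inequality for $M_{p_*}$ gives the bound on the range of the damage.

The variable $Z=2+\sum_p(M_{p-1}+Q_p)$ has a bounded mean as well. For $x\in A_{p-1}$,
\[
2^{|f_x|}\le Y_x\le Q_p(1+r_{ox})^3\le Z^{1+3/\beta_{p-1}} .
\]
So $|A_p|\le c|A_{p-1}|\log Z$, and $|D|\le(c\log Z)^{p_*}$. Thus
\[
\Pr(|D|\ge m)\le\E Z\cdot\exp(-m^{1/p_*}/c).
\]
Both bounds follow with any $\beta<\min(\beta_{p_*},1/p_*)$.

For the last assertion, treat the whole last sweep as one window with $A=\{o\}$, and trace $y\ne o$ first. Its branch is attached at $o$. If it has $m$ vertices, some bond on the path from $o$ to $y$ has length at least $r_{oy}/m$. Bound this bond by (\ref{geo}), and sum the two remaining trees from $o$ and from $y$. With (\ref{dens}) we get
\[
\Pr(y\in D)\le(2c_0)^\gamma(1+r_{oy})^{-3\gamma}\sum_{m\ge1}m^{1+3\gamma}(2K)^mX^{m-1}I_m .
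\]
By (\ref{dir}) the series converges for a window of any length. Finally, $\gamma$ may be taken as close to one as we wish.
\end{proof}

The dependence on $n$ cannot be removed from Theorem~\ref{t2}. Take a row of elements $k=0,1,2,\dots$ with coupling 1 between neighbors. Join each $k$ to an element $k'$ by a coupling 1, and $k'$ to an element $k''$ by a coupling 3. Let the switching fields be uniform on $(4.75,5.25)$, so that Theorem~\ref{t1}(a) applies, and let $H_m=4.5$. The drive can flip an element exactly when $s_i\phi_i\ge1$. The state $s_k=s_{k'}=-s_{k''}=(-1)^k$ is therefore frozen. If $s_0$ is reversed, only the element 1 can flip, then only the element 2, and so on. The damage grows by one element in each half-cycle.

\subsection{The fractal dimension}
Consider a torus of $L\times L$ elements with translation-invariant couplings and identically distributed switching fields. Let the initial moments be independent and identically distributed; a saturated state is allowed. After $n$ forward sweeps, let $\mu$ be the probability that a given moment is up. Divide the torus into boxes of $\ell\times\ell$ elements, and let $\nu(\ell)$ count the boxes which contain an up moment.

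\begin{theorem}\label{t3}
The number $U(Q)$ of up moments in any set $Q$ has variance at most $C|Q|$, where $C$ depends only on $n,c_0,\rho,H_m$. If $\mu>0$, then
\[
\Big(1-\frac C{\mu^2\ell^2}\Big)\Big(\frac L\ell\Big)^2\le\E\,\nu(\ell)\le\Big(\frac L\ell\Big)^2 .
\]
\end{theorem}

\begin{proof}
The Efron--Stein inequality \cite{es} bounds the variance of a function of independent variables by half the sum of its mean squared changes when one variable is resampled. Let $D^o$ be the damage caused by resampling the switching field and the initial moment of $o$. By translation invariance,
\[
{\rm Var}\,U(Q)\le\frac12\sum_o\E|D^o\cap Q|^2\le\frac12\sum_{y\in Q}\sum_o\E\big[\,|D^o|\,;\,y\in D^o\big]=\frac{|Q|}2\,\E|D^o|^2 .
\]
Theorem~\ref{t2} bounds the last moment. By Chebyshev's inequality, a box has no up moment with probability at most $C/(\mu\ell)^2$.
\end{proof}

Whenever $\mu$ stays away from zero, the box-counting dimension is thus two on all scales above a length which does not depend on $L$. The same holds for the down moments.

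\section{Conclusions}
Under the conditions of Theorem~\ref{t1}, three signs of criticality are absent. Avalanches are single flips at all times. After any given number of cycles, the size of the damage has a tail lighter than any power, however large the array is. Patterns of positive density are not fractal. The proofs do not distinguish frustrated lattices from others. In this range of parameters, the question of Ref.~\cite{kmk} about SOC in the triangular array therefore has a negative answer.

The disorder may be arbitrarily narrow. Hence, in the same range, there is no critical width below which one flip damages a finite fraction of a large array in a bounded number of cycles. Growth to the size of the sample, of the kind reported in Ref.~\cite{gk}, requires a number of cycles which diverges with that size.

The results have limits. The constants of Theorem~\ref{t2} deteriorate very fast with $n$ and are not meant as numerical estimates. Some dependence on $n$ is unavoidable in general, and we have not decided whether the damage in the nickel arrays stays bounded as $n\to\infty$. For nickel we used the two-pole formula (\ref{J}) in place of the prism formula of Ref.~\cite{kmk}, and we started the drive at a turning point. Amplitudes below 1200~Oe are not treated. Neither are switching fields below 520~Oe, which make up about 3.5\% of a Gaussian law with the measured parameters. To include them one would have to control the flips made against the sweep.

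\end{document}
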